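\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,esint,enumitem}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\setenumerate{label={\rm (\alph{*})}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\GG}{\mathbf G}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\bom}{\bm\omega}
\newcommand{\cm}{\mathscr{CM}}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\TT}{\mathcal T_U}
\newcommand{\NN}{\mathcal N_U}
\newcommand{\St}{\mathfrak S}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\sobo}{\mathrm W}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
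\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Curl-Measure Fields, Slicing and the Stokes Theorem]
{Curl-Measure Fields, Slicing and a Short Proof\\ of the Generalized Stokes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Stokes theorem of Chen, Gmeineder and Torres for bounded vector fields whose curl is a measure. One inequality produces the trace on a surface and shows that it is bounded and tangential. The coarea formula then turns the Stokes theorem into Lebesgue's differentiation theorem on the real line. The proof identifies the circulation measure explicitly, and it applies to Lipschitz surfaces and to the level sets of any Lipschitz function on them. The same tools give the companion theorems for transversal variations and for unbounded fields.
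\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the generalized Stokes theorem of Chen, Gmeineder and Torres \cite{CGT}, including the trace theorem on which its formulation rests. The theorem concerns vector fields with concentrated vorticity. The model case is the velocity of a fluid with a vortex sheet: it is bounded, but its tangential part jumps across a surface, and so its curl is a measure rather than a function. The following class was introduced in \cite{CGT} to accommodate such fields.

\begin{definition}[Curl-measure fields]
Let $\Omega\subset\R^3$ be open and bounded, and let $1\le p\le\infty$. A field $\FF\in\lebe^p(\Omega;\R^3)$ belongs to $\cm^p(\Omega)$ if its distributional curl is a finite $\R^3$-valued Radon measure. It belongs to $\sobo^{\curl,p}(\Omega)$ if $\curl\FF\in\lebe^p(\Omega;\R^3)$.
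\end{definition}

\subsection{Vorticity fluxes and circulations}
Consider a surface $\Sigma$ with unit normal $\nu$, boundary $\Gamma$ and inner conormal $\nu_\Gamma$. For smooth $\FF$ and $\varphi$, the classical Stokes formula for $\varphi\FF$ reads
\begin{equation}\label{eq:classical}
\int_\Sigma\varphi\,\curl\FF\cdot\nu\dif\HH^2+\int_\Sigma(\FF\times\nu)\cdot\nabla_\tau\varphi\dif\HH^2
=-\int_\Gamma\varphi\,(\FF\times\nu)\cdot\nu_\Gamma\dif\HH^1 .
\end{equation}
For $\varphi=1$, it expresses the vorticity flux through $\Sigma$ by the circulation along $\Gamma$.

Now let $\FF\in\cm^\infty(\Omega)$, and let $\Sigma$ be part of a closed surface $S$. Then $\FF\times\nu$ is replaced by a trace $\vv$ on $S$. The flux $\curl\FF\cdot\nu$ is only a distribution on $S$, and it is restricted to $\Sigma$ by a limit of cut-off functions. When this limit exists, the resulting left-hand side of \eqref{eq:classical} is called the \emph{Stokes functional} $\St_\Sigma(\varphi)$. The limit may fail to exist \cite[Example 5.16]{CGT}, so one works with a family of surfaces $\Sigma^t\subset S$ with boundaries $\Gamma^t$. The main theorem of \cite{CGT} states that, for almost every $t$, the functional $\St_{\Sigma^t}$ exists and is a measure on $\Gamma^t$. It also states that this measure is absolutely continuous for $\HH^1$, and that its density has the expected value at points where $\vv$ is continuous.

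\subsection{Main results}
Our proof computes the functional outright:
\begin{equation}\label{eq:intro}
\St_{\Sigma^t}(\varphi)=-\int_{\Gamma^t}\varphi\,\vv^*\cdot\nu_{\Gamma^t}\dif\HH^1
\qquad\text{for $\LL^1$-a.e. $t$},
\end{equation}
where $\vv^*$ is the Lebesgue value of $\vv$ on $S$. All three assertions can be read off from this formula. We proceed as follows.
\begin{itemize}
\item \textbf{Theorem \ref{thm:trace}.} The trace $\vv$ exists on Lipschitz boundaries, is bounded, and is tangential. This is \cite[Theorem 3.9]{CGT}. All three properties come from the single inequality \eqref{eq:key}.
\item \textbf{Theorem \ref{thm:stokes}.} We prove \eqref{eq:intro}, and with it the whole of the main theorem \cite[Theorem 5.10]{CGT}, on both sides of $S$. In \cite{CGT}, $S$ is of class $\hold^1$ and the curves $\Gamma^t$ form a bi-Lipschitz collar. Here $S$ may be Lipschitz, and the $\Gamma^t$ may be the level sets of any Lipschitz function.
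\item \textbf{Theorems \ref{thm:transversal} and \ref{thm:p}, and Corollary \ref{cor:W}.} As by-products, we recover the other Stokes theorems of \cite{CGT}: Theorem 6.7 on transversal variations, Theorem 7.14 on unbounded fields, and Theorem 7.18 on $\sobo^{\curl,p}$-fields. The last is obtained for $p>1$ instead of $p>\frac32$.
\end{itemize}
We take the definitions from \cite{CGT}, but use none of its results. The proof of the main theorem needs only Rademacher's theorem, the coarea formula, Lebesgue's differentiation theorem and basic functional analysis. Table \ref{table} compares the two arguments.

\begin{table}[ht]
\small
\begin{tabular}{p{2.9cm}p{6.1cm}p{3.7cm}}
\hline\hline
Step & In \cite{CGT} & Here\\
\hline
Bounded, tangential trace & Deformed boundaries, limits of push-forward measures, covering, blow-up (\S3.2) & Inequality \eqref{eq:key} and duality\\[1ex]
Lipschitz test functions & Special extensions (Appendix B) and a locality theorem from \cite{CIT} & Density of $\hold^1_{\rm c}$ in $\lebe^1(|\curl\FF|)$\\[1ex]
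Existence of $\St_{\Sigma^t}$ & Adapted maximal operators, smooth approximation, oscillation bounds (\S4, Lemma 5.5, Proposition 5.7) & Coarea formula and Lebesgue points in $\R$\\[1ex]
Absolute continuity and density & Level set estimates, covering, a second blow-up (Lemma 5.9, Theorem 5.10) & Read off from \eqref{eq:intro}\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The two proofs of the Stokes theorem for tangential variations.}\label{table}
\end{table}

\subsection{Earlier work and links with divergence-measure fields}
The closest work is \cite{CGT} itself. The reduction of the Stokes functional to the limit \eqref{eq:reduction} is due to its authors, and a version of the cut-off formula \eqref{eq:ramp} for $\hold^2$-boundaries is their Lemma 7.10. They also use the coarea formula, for $\hold^1$-fields, in their Lemma 5.5. We apply it to the rough trace directly. Nolan and Torres \cite{NT} have since extended the trace theorem to sets of finite perimeter. Their argument builds on \cite[Theorem 3.9]{CGT} and is concerned with traces only. We do not treat such sets.

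The individual devices below have well-known ancestors. Bounded normal traces of divergence-measure fields go back to Anzellotti \cite{Anz}, who obtained them by $\lebe^1$-duality, and to Chen and Frid \cite{CF}. The pairing of a Lipschitz gradient with a measure is due to \v{S}ilhav\'y \cite{Sil}; see also \cite{CIT}. Its continuity property \eqref{eq:continuity} is familiar from the theory of currents \cite{AK}; compare Irving \cite{Irv}. Lemma \ref{lem:slicing} is an elementary case of slicing \cite[\S4.3]{Fed}, and parallels the description of normal traces on almost every level set by Chen, Comi and Torres \cite{CCT}. Finally, integration of $\lebe^p$-fields over almost every curve or surface, in the sense of modulus, goes back to Fuglede \cite{Fug}; see \cite{KP} for Stokes formulas of that kind. These do not apply to a prescribed surface $S$, which may be exceptional.

\subsection{Organization of the paper}
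Notation and standard tools are recalled in \S\ref{sec:prelims}. The proof of the main theorem occupies \S\ref{sec:trace} and \S\ref{sec:stokes}. The last two sections are not needed for it: \S\ref{sec:transversal} treats transversal variations, and \S\ref{sec:p} treats unbounded fields.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}\label{sec:notation}
The following conventions hold throughout.

\textbf{Sets.} The set $\Omega'\Subset\Omega$ is open with Lipschitz boundary $S:=\partial\Omega'$. To treat both sides of $S$ at once, we let
\[
U=\Omega'\quad\text{(interior case)}\qquad\text{or}\qquad U=\Omega\setminus\overline{\Omega'}\quad\text{(exterior case)},
\]
and denote by $\nu$ the unit normal to $S$ pointing into $U$. In both cases, each point of $S$ lies in a \emph{chart}. By this we mean an open set $Z\Subset\Omega$ such that, after a rotation,
\begin{equation}\label{eq:chart}
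U\cap Z=\{d>0\}\cap Z,\qquad d(x',x_3):=x_3-g(x'),
\end{equation}
with a Lipschitz function $g\colon\R^2\to\R$. We write $\lebe^q(S;T_S)$ for the $\lebe^q$-fields on $S$ that are orthogonal to $\nu$ at $\HH^2$-a.e. point.

\textbf{Functions.} We put $\theta(s):=\min\{1,\max\{s,0\}\}$, and $\rho_\varepsilon$ is a standard mollifier supported in the ball $\mathrm B_\varepsilon(0)$. The symbol $\fint$ denotes an average.

\textbf{Vorticity.} For $\FF\in\cm^p(\Omega)$, we write $\bom:=\curl\FF$. The identities
\begin{alignat}{2}
\int_\Omega\bphi\cdot\dif\bom&=\int_\Omega\FF\cdot\curl\bphi\dif x&\qquad&\text{for }\bphi\in\Lip_{\rm c}(\Omega;\R^3),\label{eq:curl}\\
\int_\Omega\nabla\zeta\cdot\dif\bom&=0&&\text{for }\zeta\in\hold^1_{\rm c}(\Omega)\label{eq:divfree}
\end{alignat}
hold for smooth test maps by definition, and in general by mollification.

\subsection{Calculus on Lipschitz surfaces}
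Let $h\in\Lip(S)$. By Rademacher's theorem, for $\HH^2$-a.e. $x\in S$ there is a tangent vector $\nabla_\tau h(x)$ with
\begin{equation}\label{eq:rademacher}
h(y)=h(x)+\nabla_\tau h(x)\cdot(y-x)+o(|y-x|)\qquad\text{as }S\ni y\to x .
\end{equation}
In a chart, with $\Theta(x'):=(x',g(x'))$, it is given by
\begin{equation}\label{eq:A}
(\nabla_\tau h)\circ\Theta=A\,\nabla(h\circ\Theta),\qquad A:=D\Theta\,(D\Theta^\top D\Theta)^{-1}\in\lebe^\infty .
\end{equation}
In $\R^2$, uniform convergence with bounded Lipschitz constants implies weak*-convergence of the gradients. Hence, by \eqref{eq:A},
\begin{equation}\label{eq:weakstar}
\nabla_\tau(\rho_\varepsilon*\zeta)\stackrel{*}{\rightharpoonup}\nabla_\tau\zeta\quad\text{in }\lebe^\infty(S;T_S)
\qquad\text{for }\zeta\in\Lip_{\rm c}(\Omega).
\end{equation}
The \emph{coarea formula} \cite[3.2.22]{Fed} states that, for every Borel function $f$ on $S$ that is non-negative or $\HH^2$-integrable,
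\begin{equation}\label{eq:coarea}
\int_S f\,|\nabla_\tau h|\dif\HH^2=\int_\R\int_{\{h=s\}}f\dif\HH^1\dif s .
\end{equation}
Finally, let $\ww\in\lebe^1(S;\R^3)$. A point $x\in S$ is a \emph{Lebesgue point} of $\ww$ if, for some vector $\ww^*(x)$,
\[
\lim_{r\searrow0}\fint_{S\cap\mathrm B_r(x)}|\ww-\ww^*(x)|\dif\HH^2=0 .
\]
We put $\ww^*:=0$ at all other points. By the Lebesgue--Besicovitch theorem \cite[Corollary 2.23]{AFP}, $\HH^2$-a.e. point is a Lebesgue point, and $\ww^*$ is a Borel representative of $\ww$.

\section{The Trace Theorem and the Flux of the Curl}\label{sec:trace}

In this section, we construct the trace $\vv$ and show that the flux of $\curl\FF$ through $S$ is the tangential divergence of $\vv$.

\subsection{The tangential trace}
We start from the definition by duality.

\begin{definition}[Trace functional]
For $\FF\in\cm^p(\Omega)$ and $\bphi\in\Lip_{\rm c}(\Omega;\R^3)$, put
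\[
\TT(\bphi):=\int_U\bphi\cdot\dif\bom-\int_U\FF\cdot\curl\bphi\dif x .
\]
\end{definition}

For smooth $\FF$, this equals $\int_S(\FF\times\nu)\cdot\bphi\dif\HH^2$. If $\bphi$ vanishes near $S$, then \eqref{eq:curl} applied to $\one_U\bphi$ gives $\TT(\bphi)=0$. Choose finitely many smooth functions $\eta_j\ge0$, each compactly supported in a chart, with $\sum_j\eta_j=1$ near $S$. Then
\begin{equation}\label{eq:partition}
\TT(\bphi)=\sum_j\TT(\eta_j\bphi).
\end{equation}

\begin{lem}[Cut-off formula]
Let $\FF\in\cm^p(\Omega)$, and let $Z$ and $d$ be as in \eqref{eq:chart}. Then
\begin{equation}\label{eq:ramp}
\TT(\bphi)=\lim_{\varepsilon\searrow0}\frac1\varepsilon\int_{Z\cap\{0<d<\varepsilon\}}\FF\cdot(\nabla d\times\bphi)\dif x
\qquad\text{for all }\bphi\in\Lip_{\rm c}(Z;\R^3).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_\varepsilon:=\theta(d/\varepsilon)$. Testing \eqref{eq:curl} with $\chi_\varepsilon\bphi$ gives
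\[
\int_Z\chi_\varepsilon\bphi\cdot\dif\bom-\int_Z\chi_\varepsilon\FF\cdot\curl\bphi\dif x=\int_Z\FF\cdot(\nabla\chi_\varepsilon\times\bphi)\dif x .
\]
Since $\chi_\varepsilon\to\one_U$ at every point of $Z$, the left-hand side tends to $\TT(\bphi)$ by dominated convergence.
\end{proof}

\begin{theorem}[Traces of $\cm^\infty$-Fields]\label{thm:trace}
Let $\FF\in\cm^\infty(\Omega)$. There is a unique $\vv\in\lebe^\infty(S;\R^3)$ such that
\begin{equation}\label{eq:trace}
\TT(\bphi)=\int_S\vv\cdot\bphi\dif\HH^2\qquad\text{for all }\bphi\in\Lip_{\rm c}(\Omega;\R^3).
\end{equation}
Moreover, $\vv\cdot\nu=0$ and $|\vv|\le\|\FF\|_{\infty}$ hold $\HH^2$-a.e. on $S$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:key}
|\TT(\bphi)|\le\|\FF\|_\infty\int_S|\nu\times\bphi|\dif\HH^2 .
\end{equation}
By \eqref{eq:partition}, we may assume that $\bphi$ is supported in a chart. There $\nabla d=(-\nabla g,1)=:N(x')$ does not depend on $x_3$. So \eqref{eq:ramp}, Fubini's theorem and the continuity of $\bphi$ give
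\begin{align*}
|\TT(\bphi)|&\le\|\FF\|_\infty\lim_{\varepsilon\searrow0}\fint_0^\varepsilon\int_{\R^2}|N(x')\times\bphi(x',g(x')+s)|\dif x'\dif s\\
&=\|\FF\|_\infty\int_{\R^2}|N(x')\times\bphi(x',g(x'))|\dif x' .
\end{align*}
This is \eqref{eq:key}, because $N\dif x'=\nu\dif\HH^2$ on the graph of $g$.

By \eqref{eq:key}, the map $\nu\times\bphi|_S\mapsto\TT(\bphi)$ is a well-defined linear functional on a subspace of $\lebe^1(S;\R^3)$, with norm at most $\|\FF\|_\infty$. The Hahn--Banach theorem provides $\mathbf f\in\lebe^\infty(S;\R^3)$ with $|\mathbf f|\le\|\FF\|_\infty$ and
\[
\TT(\bphi)=\int_S\mathbf f\cdot(\nu\times\bphi)\dif\HH^2=\int_S(\mathbf f\times\nu)\cdot\bphi\dif\HH^2 .
\]
Thus $\vv:=\mathbf f\times\nu$ has all the stated properties. It is unique since the restrictions $\bphi|_S$ are dense in $\lebe^1(S;\R^3)$.
\end{proof}

In the notation of \cite{CGT}, $\vv$ is $(\FF\times\nu_{\partial\Omega'})^{\rm int}_{\partial\Omega'}$ in the interior case and $-(\FF\times\nu_{\partial\Omega'})^{\rm ext}_{\partial\Omega'}$ in the exterior case. The version for scalar test functions follows by taking $\bphi=\varphi e_i$.

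\subsection{The normal trace of the curl}
Let $\zeta\in\Lip_{\rm c}(\Omega)$ and $\zeta_\varepsilon:=\rho_\varepsilon*\zeta$. As in \cite{CGT,CIT,Sil}, the pairing $\overline{\nabla\zeta\cdot\bom}$ is the weak*-limit of the measures $\nabla\zeta_\varepsilon\cdot\bom$. Since $\di\bom=0$, the \emph{normal trace} of $\bom$ is
\[
\NN(\zeta):=\langle(\curl\FF)\cdot\nu,\zeta\rangle_{\partial U}:=-\overline{\nabla\zeta\cdot\bom}\,(U).
\]
For $\zeta\in\hold^1_{\rm c}(\Omega)$, this is $-\int_U\nabla\zeta\cdot\dif\bom$.

\begin{prop}[Flux formula]\label{prop:flux}
Let $\FF\in\cm^p(\Omega)$.
\begin{enumerate}
\item For every $\zeta\in\Lip_{\rm c}(\Omega)$, the pairing exists and
\begin{equation}\label{eq:continuity}
\NN(\zeta)=\lim_{\varepsilon\searrow0}\NN(\zeta_\varepsilon).
\end{equation}
\item If $p=\infty$, then
\begin{equation}\label{eq:flux}
\NN(\zeta)=-\int_S\vv\cdot\nabla_\tau\zeta\dif\HH^2\qquad\text{for all }\zeta\in\Lip_{\rm c}(\Omega).
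\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For (a), consider the functionals $\ell_\varepsilon(\eta):=\int_\Omega\eta\,\nabla\zeta_\varepsilon\cdot\dif\bom$ on $\lebe^1(|\bom|)$. Their norms are at most $\Lip(\zeta)$. For $\eta$ in the dense subspace $\hold^1_{\rm c}(\Omega)$, \eqref{eq:divfree} gives
\[
\ell_\varepsilon(\eta)=-\int_\Omega\zeta_\varepsilon\nabla\eta\cdot\dif\bom\longrightarrow-\int_\Omega\zeta\,\nabla\eta\cdot\dif\bom .
\]
Hence there is $b\in\lebe^\infty(|\bom|)$ with $\ell_\varepsilon(\eta)\to\int\eta\,b\dif|\bom|$ for every $\eta\in\lebe^1(|\bom|)$. Continuous $\eta$ show that the pairing is $b\,|\bom|$, and $\eta=\one_U$ gives \eqref{eq:continuity}.

For (b), first let $\zeta$ be smooth. Then $\NN(\zeta)=-\TT(\nabla\zeta)$ because $\curl\nabla\zeta=0$, and \eqref{eq:flux} follows from \eqref{eq:trace} and $\vv\cdot\nu=0$. The general case follows by \eqref{eq:continuity} and \eqref{eq:weakstar}.
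\end{proof}

By \eqref{eq:flux}, $\NN(\zeta)$ depends only on $\zeta|_S$. We may therefore apply $\NN$ to functions in $\Lip(S)$, using any extension in $\Lip_{\rm c}(\Omega)$.

\section{The Stokes Theorem for Tangential Variations}\label{sec:stokes}

We now restrict the flux to parts of $S$ and prove the main theorem.

\subsection{Setting}\label{sec:setting}
Fix $h\in\Lip(S)$. For $t\in\R$ and $\delta>0$, put
\[
\Sigma^t:=\{h>t\},\qquad\Gamma^t:=\{h=t\},\qquad\psi_{t,\delta}:=\theta\Big(\frac{h-t}{\delta}\Big).
\]
Then $\psi_{t,\delta}\to\one_{\Sigma^t}$ pointwise as $\delta\searrow0$. Call $x\in\Gamma^t$ \emph{regular} if \eqref{eq:rademacher} holds with $\nabla_\tau h(x)\neq0$. At such a point, \eqref{eq:rademacher} shows that
\[
\nu_{\Gamma^t}(x):=\frac{\nabla_\tau h(x)}{|\nabla_\tau h(x)|}
\]
is orthogonal to $\Gamma^t$ and points into $\Sigma^t$. Being tangent to $S$, it is the inner conormal.

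\begin{rem}[Collars]\label{rem:collar}
The setting of \cite[\S5.1]{CGT} is a special case. Its data are a relatively open set $\Sigma\subset S$, whose boundary $\Gamma$ is a compact one-dimensional Lipschitz manifold, and a \emph{collar}. The latter is a bi-Lipschitz map $\Psi$ from $(-1,1)\times\Gamma$ onto a relatively open set $\mathcal O\subset S$. It maps $\{0\}\times\Gamma$ onto $\Gamma$, positive parameters into $\Sigma$, and negative ones into $S\setminus\overline\Sigma$. Define
\[
h:=\begin{cases}0&\text{on }S\setminus\Sigma,\\ s&\text{on }\Psi(\{s\}\times\Gamma)\text{ for }0<s\le\frac34,\\ \frac34&\text{on the rest of }\Sigma.\end{cases}
\]
On $\mathcal O$, this is a truncation of the first component of $\Psi^{-1}$. Outside the compact set $\Psi([0,\frac34]\times\Gamma)\subset\mathcal O$, it is locally constant. So $h$ is locally Lipschitz on the compact set $S$, and hence Lipschitz. For $0\le t<\frac12$ and $0<\delta<\frac14$, the sets $\Sigma^t$ and the functions $\psi_{t,\delta}$ are the shrunk manifolds $\Sigma^{\tau,t}$ and the height functions $\psi_{t,\delta,\Sigma}$ of \cite{CGT}. If also $t>0$, then $\Gamma^t=\Psi(\{t\}\times\Gamma)$ is the curve $\Gamma^t_\Sigma$.
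\end{rem}

\begin{definition}[Stokes functionals, {\cite[Definition 5.2]{CGT}}]\label{def:stokes}
For $\FF\in\cm^\infty(\Omega)$ and $\varphi\in\hold^1_{\rm c}(\Omega)$, put
\[
\St_{\Sigma^t}(\varphi):=\lim_{\delta\searrow0}\NN(\varphi\psi_{t,\delta})+\int_{\Sigma^t}\vv\cdot\nabla_\tau\varphi\dif\HH^2
\]
whenever the limit exists.
\end{definition}

The two choices of $U$ give the interior and the exterior Stokes functional.\footnote{In the exterior formula printed in \cite[Definition 5.2]{CGT}, the last integral is over $\Sigma$. We read it as an integral over $\Sigma^{\tau,t}$, as in the interior formula.} By \eqref{eq:flux} and the product rule,
\begin{equation}\label{eq:leibniz}
\NN(\varphi\psi_{t,\delta})+\int_S\psi_{t,\delta}\,\vv\cdot\nabla_\tau\varphi\dif\HH^2=-\int_S\varphi\,\vv\cdot\nabla_\tau\psi_{t,\delta}\dif\HH^2 .
\end{equation}
The second term converges to the integral over $\Sigma^t$ for every $t$. Therefore
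\begin{equation}\label{eq:reduction}
\St_{\Sigma^t}(\varphi)=-\lim_{\delta\searrow0}\int_S\varphi\,\vv\cdot\nabla_\tau\psi_{t,\delta}\dif\HH^2,
\end{equation}
in the sense that one side exists if and only if the other does.

\subsection{Slicing and the Stokes theorem}
The integral in \eqref{eq:reduction} is the average over $(t,t+\delta)$ of an integrable function of one variable. This is the point of the next lemma.

\begin{lem}[Slicing]\label{lem:slicing}
Let $\ww\in\lebe^1(S;\R^3)$. For $\LL^1$-a.e. $t\in\R$, the following hold:
\begin{enumerate}
\item $\HH^1$-a.e. point of $\Gamma^t$ is regular and is a Lebesgue point of $\ww$. Moreover, $\HH^1(\Gamma^t)<\infty$ and $\ww^*$ is $\HH^1$-integrable on $\Gamma^t$.
\item For all $\varphi\in\hold(S)$,
\[
\lim_{\delta\searrow0}\int_S\varphi\,\ww\cdot\nabla_\tau\psi_{t,\delta}\dif\HH^2=\int_{\Gamma^t}\varphi\,\ww^*\cdot\nu_{\Gamma^t}\dif\HH^1=:a_\varphi(t).
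\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $E\subset S$ be a Borel $\HH^2$-null set outside which every point satisfies \eqref{eq:rademacher} and is a Lebesgue point of $\ww$. Let $f$ be the indicator function of $E\cup\{\nabla_\tau h=0\}$. Then the left-hand side of \eqref{eq:coarea} is zero, which gives the first claim. The choice $f=1+|\ww^*|$ gives the second, and shows that $m(s):=\int_{\Gamma^s}|\ww^*|\dif\HH^1$ belongs to $\lebe^1(\R)$.

For (b), note that $\nabla_\tau\psi_{t,\delta}=\delta^{-1}\one_{\{t<h<t+\delta\}}\nabla_\tau h$ holds $\HH^2$-a.e. So \eqref{eq:coarea} yields
\[
\int_S\varphi\,\ww\cdot\nabla_\tau\psi_{t,\delta}\dif\HH^2=\fint_t^{t+\delta}a_\varphi(s)\dif s,
\qquad\text{where }|a_\varphi|\le\|\varphi\|_\infty\,m .
\]
Fix a dense sequence $(\varphi_j)$ in $\hold(S)$. Almost every $t$ satisfies (a) and is such that the averages of $m$ and of all $a_{\varphi_j}$ over $(t,t+\delta)$ tend to their values at $t$. For such $t$, every $\varphi\in\hold(S)$ and every $j$, linearity in $\varphi$ gives
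\[
\limsup_{\delta\searrow0}\Big|\fint_t^{t+\delta}a_\varphi(s)\dif s-a_\varphi(t)\Big|\le2\,m(t)\,\|\varphi-\varphi_j\|_\infty .
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{theorem}[Stokes Theorem for Tangential Variations]\label{thm:stokes}
Let $\FF\in\cm^\infty(\Omega)$ and $h\in\Lip(S)$, and let $U$ be either side of $S$. There is a set $\mathscr I\subset\R$ with $\LL^1(\R\setminus\mathscr I)=0$ such that the following hold for every $t\in\mathscr I$:
\begin{enumerate}
\item \emph{Representation by a measure:} $\St_{\Sigma^t}(\varphi)$ exists for all $\varphi\in\hold^1_{\rm c}(\Omega)$ and equals $\int\varphi\dif\mu_t$, where $\mu_t$ is a finite signed Radon measure supported in $\Gamma^t$. In particular, $\St_{\Sigma^t}$ is a distribution of order zero.
\item \emph{Absolute continuity:} $\mu_t\ll\HH^1\mres\Gamma^t$, with density bounded by $\|\FF\|_\infty$. Explicitly,
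\begin{equation}\label{eq:mu}
\mu_t=-(\vv^*\cdot\nu_{\Gamma^t})\,\HH^1\mres\Gamma^t .
\end{equation}
\item \emph{Pointwise density:} Let $x_0\in\Gamma^t$. Suppose that some representative of $\vv$ has a limit $z_0$ at $x_0$, and that $\fint_{\Gamma^t\cap\mathrm B_r(x_0)}\nu_{\Gamma^t}\dif\HH^1\to\nu_{\Gamma^t}(x_0)$ as $r\searrow0$. Then
\[
\frac{\mathrm d\mu_t}{\mathrm d\HH^1}(x_0):=\lim_{r\searrow0}\frac{\mu_t(\mathrm B_r(x_0))}{\HH^1(\Gamma^t\cap\mathrm B_r(x_0))}=-z_0\cdot\nu_{\Gamma^t}(x_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathscr I$ be the set of parameters given by Lemma \ref{lem:slicing} for $\ww=\vv$. For (a) and (b), combine that lemma with \eqref{eq:reduction}, and recall that $\Gamma^t$ is compact and $|\vv^*|\le\|\FF\|_\infty$.

For (c), let $\varepsilon>0$. For all small $r$, we have $|\vv-z_0|\le\varepsilon$ at $\HH^2$-a.e. point of $S\cap\mathrm B_r(x_0)$. Hence $|\vv^*-z_0|\le\varepsilon$ at every Lebesgue point in this relatively open set. By Lemma \ref{lem:slicing}(a), this includes $\HH^1$-a.e. point of $\Gamma^t\cap\mathrm B_r(x_0)$. Thus \eqref{eq:mu} gives
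\[
\bigg|\frac{\mu_t(\mathrm B_r(x_0))}{\HH^1(\Gamma^t\cap\mathrm B_r(x_0))}+z_0\cdot\fint_{\Gamma^t\cap\mathrm B_r(x_0)}\nu_{\Gamma^t}\dif\HH^1\bigg|\le\varepsilon .
\]
Let $r\searrow0$ and then $\varepsilon\searrow0$.
\end{proof}

To obtain \cite[Theorem 5.10]{CGT}, take $h$ from Remark \ref{rem:collar}, and let $\mathscr I_1$ and $\mathscr I_2$ be the sets $\mathscr I\cap(0,\frac12)$ for the two sides of $S$. In \cite{CGT}, the limit $z_0$ is taken within $\Sigma$. This makes no difference, because $\Gamma^t$ lies in the relatively open set $\Sigma$ when $t>0$.

\begin{rem}[Flux and circulation]
Put $\FF_\tau:=\nu\times\vv^*$ and $\tau:=\nu\times\nu_{\Gamma^t}$. For smooth $\FF$, the field $\FF_\tau$ is the tangential part of $\FF$. Taking $\varphi=1$ near $S$ gives the vorticity flux formulation \cite[Corollary 5.12]{CGT} in the classical shape
\[
\lim_{\delta\searrow0}\NN(\psi_{t,\delta})=-\int_{\Gamma^t}\FF_\tau\cdot\tau\dif\HH^1\qquad\text{for }t\in\mathscr I .
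\]
In \cite[Remark 5.11]{CGT}, it is left open whether Lebesgue values of $\vv$ can replace pointwise limits in (c). Formula \eqref{eq:mu} shows that they can at $\HH^1$-a.e. point of $\Gamma^t$. We do not claim this for every Lebesgue point.
\end{rem}

\section{The Stokes Theorem for Transversal Variations}\label{sec:transversal}

We next move the surface $S$ instead of the curve $\Gamma$. Let $H\in\Lip(\R^3)$ have Lipschitz constant $L>0$. For $t\in\R$ and open $V\subset\Omega$, put
\[
\Lambda_t(V):=\liminf_{\varepsilon\searrow0}\frac1\varepsilon\,|\bom|\big(V\cap\{t<H<t+\varepsilon\}\big).
\]
The monotone function $t\mapsto|\bom|(\Omega\cap\{H\le t\})$ is differentiable almost everywhere. Hence $\Lambda_t(\Omega)<\infty$ for $\LL^1$-a.e. $t$.

\begin{theorem}[Stokes Theorem for Transversal Variations]\label{thm:transversal}
Let $\FF\in\cm^\infty(\Omega)$, and let $S$ and $U$ be as in \S\ref{sec:notation}. Suppose that $U=\Omega\cap\{H>t\}$ and $\Lambda_t(\Omega)<\infty$.
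\begin{enumerate}
\item The tangential divergence of $\vv$ is a finite measure $\lambda$ on $S$, that is,
\[
\int_S\zeta\dif\lambda=-\int_S\vv\cdot\nabla_\tau\zeta\dif\HH^2\qquad\text{for all }\zeta\in\Lip(S).
\]
Moreover, $|\lambda|(S\cap V)\le3L\Lambda_t(V)$ for every open $V\subset\Omega$.
\item For \emph{every} $\Sigma\subset S$ with a collar as in Remark \ref{rem:collar}, the functional $\St_\Sigma:=\St_{\Sigma^0}$ exists. There is $f\in\lebe^\infty(\Gamma)$ such that, for all $\varphi\in\hold^1_{\rm c}(\Omega)$,
\begin{equation}\label{eq:GG}
\St_\Sigma(\varphi)=\int_\Sigma\varphi\dif\lambda+\int_\Sigma\vv\cdot\nabla_\tau\varphi\dif\HH^2=\int_\Gamma f\varphi\dif\HH^1 .
\end{equation}
In other words, $-f$ is the normal trace of $\vv|_\Sigma$ on $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\chi_\varepsilon:=\rho_{\varepsilon/(3L)}*\theta\big(3(H-t)/\varepsilon-1\big)$. This smooth function takes values in $[0,1]$, equals $0$ on $\{H\le t\}$ and equals $1$ on $\{H\ge t+\varepsilon\}$. Its gradient is bounded by $3L/\varepsilon$ and vanishes outside $\{t<H<t+\varepsilon\}$. For $\zeta\in\hold^1_{\rm c}(V)$, dominated convergence and \eqref{eq:divfree} give
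\[
|\NN(\zeta)|=\lim_{\varepsilon\searrow0}\Big|\int_\Omega\chi_\varepsilon\nabla\zeta\cdot\dif\bom\Big|
=\lim_{\varepsilon\searrow0}\Big|\int_\Omega\zeta\,\nabla\chi_\varepsilon\cdot\dif\bom\Big|\le3L\Lambda_t(V)\|\zeta\|_\infty .
\]
By the Riesz theorem, $\NN$ is given on $\hold^1_{\rm c}(\Omega)$ by a measure $\lambda$ with the stated bounds. By \eqref{eq:continuity}, $\lambda$ represents $\NN$ on $\Lip_{\rm c}(\Omega)$ as well. By \eqref{eq:flux}, it is supported in $S$ and is the tangential divergence of $\vv$.

For (b), we have $\NN(\varphi\psi_{0,\delta})=\int\varphi\psi_{0,\delta}\dif\lambda\to\int_\Sigma\varphi\dif\lambda$. This proves existence and the first equality in \eqref{eq:GG}. The bijections $P_s:=\Psi(s,\cdot)\circ\Psi(0,\cdot)^{-1}\colon\Gamma\to\Gamma^s$, $0<s<\frac34$, have a common Lipschitz constant $c$, and tend uniformly to the identity as $s\searrow0$. By \eqref{eq:coarea},
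\[
\int_S|\varphi|\,|\nabla_\tau\psi_{0,\delta}|\dif\HH^2=\fint_0^\delta\int_{\Gamma^s}|\varphi|\dif\HH^1\dif s
\le c\fint_0^\delta\int_\Gamma|\varphi\circ P_s|\dif\HH^1\dif s .
\]
So \eqref{eq:reduction} yields $|\St_\Sigma(\varphi)|\le c\|\FF\|_\infty\|\varphi\|_{\lebe^1(\Gamma)}$, and the Hahn--Banach theorem provides $f$.
\end{proof}

In \cite[Theorem 6.7]{CGT}, the surfaces are the leaves $S=\Phi(\{t\}\times S_0)$, $|t|<\frac12$, of a bi-Lipschitz collar $\Phi$ of a $\hold^2$-boundary $S_0$. Let $H$ be the first component of $\Phi^{-1}$, truncated at $\pm\frac34$ and extended by these two constants inside and outside $S_0$, respectively. It is Lipschitz by the argument of Remark \ref{rem:collar}. For relatively open $\Sigma_0\subset S_0$ and $V=\Phi((-1,1)\times\Sigma_0)$, the maximal function $\mathcal M^{\Phi,+}_{\Sigma_0,S_0}\bom(t)$ of \cite{CGT} is the supremum over $0<\varepsilon<\frac14$ of the quotients defining $\Lambda_t(V)$. It therefore dominates $\Lambda_t(V)$, and Theorem \ref{thm:transversal} gives the interior statement together with its estimate. For the exterior statement, replace $(H,t)$ by $(-H,-t)$.

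\section{The Stokes Theorem for Unbounded Fields}\label{sec:p}

In this section, $\FF\in\cm^p(\Omega)$ with $1\le p\le\infty$, and $S$ is of class $\hold^2$, as in \cite[\S7]{CGT}. The trace need no longer be a function, but the cut-off formula still shows that it is tangential. The next statement contains \cite[Lemma 7.8 and Theorem 7.11]{CGT}.

\begin{prop}[Tangentiality]\label{prop:tangential}
If $\bphi\in\Lip_{\rm c}(\Omega;\R^3)$ and $\nu\times\bphi=0$ on $S$, then $\TT(\bphi)=0$. Thus $\TT(\bphi)$ depends only on the tangential part of $\bphi|_S$.
\end{prop}

\begin{proof}
By \eqref{eq:partition}, we may work in a chart in which $\nabla g$ is Lipschitz. Then $\nabla d\times\bphi$ is Lipschitz and vanishes on $\{d=0\}$, so $|\nabla d\times\bphi|\le c|d|$. By \eqref{eq:ramp},
\[
|\TT(\bphi)|\le c\lim_{\varepsilon\searrow0}\int_{Z\cap\{0<d<\varepsilon\}}|\FF|\dif x=0.\qedhere
\]
\end{proof}

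The hypothesis of \cite[Theorem 7.14]{CGT} is that $\di_\tau\TT=\di_\tau\GG$ in $\hold^2(S)'$ for some $\GG\in\lebe^1(S;T_S)$. Every function in $\hold^2(S)$ is the restriction of some $\zeta\in\hold^2_{\rm c}(\Omega)$, and Proposition \ref{prop:tangential} gives $\TT(\nabla_\tau\zeta)=\TT(\nabla\zeta)=-\NN(\zeta)$. So the hypothesis is equivalent to
\begin{equation}\label{eq:G}
\NN(\zeta)=-\int_S\GG\cdot\nabla_\tau\zeta\dif\HH^2\qquad\text{for all }\zeta\in\hold^2_{\rm c}(\Omega).
\end{equation}

\begin{theorem}[Vorticity Flux Formulation]\label{thm:p}
Let $\GG\in\lebe^1(S;T_S)$ satisfy \eqref{eq:G}, and let $h\in\Lip(S)$. Let $\mathscr I$ be the set of $t$ for which
\[
\lla\GG\cdot\nu_{\Gamma^t},\varphi\rra:=\lim_{\delta\searrow0}\int_S\varphi\,\GG\cdot\nabla_\tau\psi_{t,\delta}\dif\HH^2
\]
exists for all $\varphi\in\Lip(S)$.
\begin{enumerate}
\item Identity \eqref{eq:G} holds for all $\zeta\in\Lip_{\rm c}(\Omega)$.
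\item The set $\mathscr I$ has full measure and does not depend on the choice of $\GG$. For $t\in\mathscr I$, the flux through $\Sigma^t$ is $\lim_{\delta\searrow0}\NN(\psi_{t,\delta})=-\lla\GG\cdot\nu_{\Gamma^t},1\rra$.
\item If $h$ comes from a collar and $\GG$ is continuous near $\Gamma$, then $[0,t_0)\subset\mathscr I$ for some $t_0>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:continuity} and \eqref{eq:weakstar}.

For (b), Lemma \ref{lem:slicing} shows that $\mathscr I$ has full measure. By (a), identity \eqref{eq:leibniz} holds for all $\varphi\in\Lip(S)$ with $\GG$ in place of $\vv$. Hence $t\in\mathscr I$ if and only if $\NN(\varphi\psi_{t,\delta})$ converges for all such $\varphi$, and this condition does not involve $\GG$. The choice $\varphi=1$ gives the flux.

For (c), let $0\le t<\frac12$ and $0<\delta<\frac14$. By \eqref{eq:coarea}, $\|\nabla_\tau\psi_{t,\delta}\|_{\lebe^1(S)}=\fint_t^{t+\delta}\HH^1(\Gamma^s)\dif s$ is bounded in $\delta$. Also $\psi_{t,\delta}\to\one_{\Sigma^t}$ in $\lebe^1(S)$. So, in each chart, the gradients $\nabla(\psi_{t,\delta}\circ\Theta)$ converge weakly* as measures. The matrix $A$ in \eqref{eq:A} and the area element are continuous. Hence $\int_S\mathbf X\cdot\nabla_\tau\psi_{t,\delta}\dif\HH^2$ converges for every $\mathbf X\in\hold(S;\R^3)$. Now $\varphi\GG$ agrees with such an $\mathbf X$ on a neighborhood of $\Gamma$ that does not depend on $\varphi$. This neighborhood contains $\{t<h<t+\delta\}$ when $t$ and $\delta$ are small.
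\end{proof}

For $\sobo^{\curl,p}$-fields, a suitable $\GG$ is found in \cite{CGT} by solving a Laplace--Beltrami equation on $S$. The classical Biot--Savart potential provides one directly. We use the Calder\'on--Zygmund estimate \cite[Theorem 9.9]{GT}: for $1<q<\infty$, the Newtonian potential of a compactly supported $\lebe^q$-function belongs to $\sobo^{2,q}_{\rm loc}(\R^3)$.

\begin{corollary}[$\sobo^{\curl,p}$-Fields]\label{cor:W}
Let $\FF\in\sobo^{\curl,p}(\Omega)$ with $1<p\le\infty$. Then \eqref{eq:G} holds for some $\GG\in\lebe^1(S;T_S)$, so Theorem \ref{thm:p} applies. If $p>3$, then $\GG$ can be chosen continuous, and no variation of $\Sigma$ is needed.
\end{corollary}

\begin{proof}
Since $|\bom|(S)=0$, \eqref{eq:divfree} shows that the two normal traces differ only in sign. So we may take $U=\Omega'$. Let $\eta\in\hold^\infty_{\rm c}(\Omega)$ equal $1$ near $\overline{\Omega'}$, let $q:=\min\{p,4\}$, and put
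\[
\mathbf B:=\curl\Big(\frac1{4\pi|\cdot|}*\curl(\eta\FF)\Big)\in\sobo^{1,q}_{\rm loc}(\R^3;\R^3).
\]
From $\curl\curl=\nabla\di-\Delta$ we get $\curl\mathbf B=\curl(\eta\FF)$, which equals $\curl\FF$ in $U$. For $\zeta\in\hold^2_{\rm c}(\Omega)$, the Gauss--Green formula for Sobolev fields gives
\[
-\NN(\zeta)=\int_U\nabla\zeta\cdot\curl\mathbf B\dif x=\int_S(\mathbf B\times\nu)\cdot\nabla_\tau\zeta\dif\HH^2 .
\]
Take $\GG:=\mathbf B|_S\times\nu$, where $\mathbf B|_S$ is the Sobolev trace. If $p>3$, then $\mathbf B$ is continuous by Morrey's embedding, and so is $\GG$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AK} L. Ambrosio and B. Kirchheim, Currents in metric spaces, \emph{Acta Math.} \textbf{185} (2000), 1--80.

\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} \textbf{135} (1983), 293--318.

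\bibitem{CCT} G.-Q. Chen, G. E. Comi and M. Torres, Cauchy fluxes and Gauss--Green formulas for divergence-measure fields over general open sets, \emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019), 87--166.

\bibitem{CF} G.-Q. Chen and H. Frid, Divergence-measure fields and hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} \textbf{147} (1999), 89--118.

\bibitem{CGT} G.-Q. Chen, F. Gmeineder and M. Torres, Curl-measure fields, the generalized Stokes theorem and vorticity fluxes, arXiv:2509.26465 (2025).

\bibitem{CIT} G.-Q. Chen, C. Irving and M. Torres, Extended divergence-measure fields, the Gauss--Green formula and Cauchy fluxes, \emph{Arch. Ration. Mech. Anal.} \textbf{249} (2025), Paper No. 79.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fug} B. Fuglede, Extremal length and functional completion, \emph{Acta Math.} \textbf{98} (1957), 171--219.

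\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Irv} C. Irving, On the normal trace space of extended divergence-measure fields, arXiv:2503.09536 (2025).

\bibitem{KP} I. Kangasniemi and E. Prywes, On the moduli of Lipschitz homology classes, arXiv:2208.14517 (2022).

\bibitem{NT} C. Nolan and M. Torres, On the tangential traces of curl-measure fields, arXiv:2605.23185 (2026).

\bibitem{Sil} M. \v{S}ilhav\'y, The divergence theorem for divergence measure vectorfields on sets with fractal boundaries, \emph{Math. Mech. Solids} \textbf{14} (2009), 445--455.

\end{thebibliography}

\end{document}
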